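\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,eucal}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\on}{\operatorname}
\nc{\thmref}[1]{Theorem~\ref{#1}}
\nc{\propref}[1]{Proposition~\ref{#1}}
\nc{\lemref}[1]{Lemma~\ref{#1}}
\nc{\secref}[1]{Sect.~\ref{#1}}
\nc{\Bun}{\on{Bun}}
\nc{\BunBb}{\overline{\on{Bun}}{}_B}
\nc{\Eis}{\on{Eis}}
\nc{\Eisb}{\overline{\on{Eis}}{}}
\nc{\IC}{\on{IC}}
\nc{\Hom}{\on{Hom}}
\nc{\Ext}{\on{Ext}}
\nc{\Sym}{\on{Sym}}
\nc{\Rep}{\on{Rep}}
\nc{\gr}{\on{gr}}
\nc{\Def}{\on{Def}_{\check B}(E)}
\nc{\BC}{\mathbb C}
\nc{\CA}{\mathcal A}\nc{\CB}{\mathcal B}\nc{\CC}{\mathcal C}
\nc{\CD}{\mathcal D}\nc{\CE}{\mathcal E}\nc{\CF}{\mathcal F}
\nc{\CG}{\mathcal G}\nc{\CH}{\mathcal H}\nc{\CJ}{\mathcal J}
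\nc{\CK}{\mathcal K}\nc{\CL}{\mathcal L}\nc{\CM}{\mathcal M}
\nc{\CN}{\mathcal N}\nc{\CO}{\mathcal O}\nc{\CP}{\mathcal P}
\nc{\CQ}{\mathcal Q}\nc{\CR}{\mathcal R}\nc{\CS}{\mathcal S}
\nc{\CT}{\mathcal T}\nc{\CU}{\mathcal U}\nc{\CV}{\mathcal V}
\nc{\CX}{\mathcal X}
\nc{\sH}{\mathsf H}\nc{\sW}{\mathsf W}\nc{\sL}{\mathsf L}
\nc{\fm}{\mathfrak m}\nc{\fS}{\mathfrak S}\nc{\fA}{\mathfrak A}
\nc{\fp}{\mathfrak p}\nc{\fq}{\mathfrak q}
\nc{\fpb}{\overline{\mathfrak p}}\nc{\fqb}{\overline{\mathfrak q}}
\nc{\ib}{\overline{\imath}}
\nc{\cG}{{\check G}}\nc{\cB}{{\check B}}\nc{\cT}{{\check T}}
\nc{\cg}{{\check{\mathfrak g}}}\nc{\ct}{{\check{\mathfrak t}}}
\nc{\cn}{{\check{\mathfrak n}}}
\nc{\Hup}{\widetilde H}
\nc{\sh}[1]{_{\langle #1\rangle}}

\begin{document}

\title{Eisenstein series and the monodromy of Hecke functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

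\ssec{}
This paper gives a short proof of a theorem of A.~Braverman and D.~Gaitsgory
\cite{BG2}, which had been predicted by V.~Drinfeld. We begin by recalling
what the theorem says.

Let $X$ be a smooth projective curve, $G$ a reductive group, and $E$ a local
system on $X$ for the Cartan subgroup $\cT$ of the dual group $\cG$. Two
objects on $\Bun_G$ are attached to $E$. The classical Eisenstein series
$\Eis_!(E)$ is obtained by integrating along $\Bun_B\to\Bun_G$. The
compactified series $\Eisb(E)$ uses instead Drinfeld's compactification of
$\Bun_B$ and its intersection cohomology sheaf. The second object is a Hecke
eigensheaf, while in general the first is not.

Assume that $E$ is regular, and let $R$ be the algebra of functions on the
base of the universal deformation of $E$ as a $\cB$-local system. The theorem
says that $R$ acts on $\Eis_!(E)$, turning it into a flat family with special
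fiber $\Eisb(E)$. A companion theorem says that this family is a Hecke
eigensheaf for the universal deformation.

\ssec{}
In \cite{BG2}, chiral homology is used to realize $R$ as the cohomology of a
factorization algebra. That algebra is made to act on the extension by zero
from $\Bun_B$ to the compactification, and the intersection cohomology sheaf
is then resolved by a Koszul complex. The Hecke property and the perversity
of the two series each need a further argument.

These structures were later studied by Raskin \cite{Ra} and, through the
semi-infinite intersection cohomology sheaf, by Gaitsgory \cite{Ga}. The most
economical treatment known to us is that of F{\ae}rgeman and Hayash \cite{FH},
who obtain them from the Drinfeld--Pl\"ucker formalism in factorization
categories over the Ran space. Their results are more general than the
theorem above: they apply to all parabolics and to all sheaves on the stack
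of bundles for the Levi.

\ssec{}
We proceed in the opposite order, and use the Hecke property to
\emph{define} the action.

The Hecke transform of $\Eis_!(E)$ by a representation $V$ is lisse along
$X$, so its fiber at a point has monodromy. This fiber has a filtration with
associated graded $V\otimes\Eis_!(E)$, and regularity allows us to split the
filtration. The monodromy then becomes a triangular matrix whose entries are
endomorphisms of $\Eis_!(E)$. The entries commute, because two Hecke
modifications can be moved independently. We have thus written down a
deformation of $E$, and the universal property of $R$ produces the action.
For example, if $G=GL_2$ and $V$ is the standard representation, there is one
off-diagonal entry. It is a $1$-cocycle, and its class is a linear map from
the space of generators of $R$ to the endomorphisms of $\Eis_!(E)$.

It remains to find the special fiber, since flatness then follows by
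comparing lengths. Thanks to the Hecke functors, it is enough to do this in
one degree $\mu$, which we choose far inside the dominant chamber. There
$\Eisb^\mu(E)$ is the intermediate extension of a local system on a
Harder--Narasimhan stratum. The question becomes whether monodromy detects
extensions of $\Eisb^\mu(E)$ by $\Eisb^{\mu+\alpha}(E)$ for a positive coroot
$\alpha$. The functional equation allows us to take $\alpha$ simple, and in
that case the answer comes from the non-vanishing of the residue of $d\log f$.

No chiral homology, factorization algebras or Ran space appear, and no result
of \cite{BG2} is assumed. The facts that we quote are listed in
\secref{inputs}. All but one are also used in \cite{BG2}. The exception is
the functional equation of \cite{BG1}, which concerns $\Eisb$ alone. We do
not need, and do not reprove, the chiral description of $R$ or the comparison
with \cite{FFKM} given in \cite{BG2}.

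\ssec{}
Several ideas below are borrowed. Extracting commuting operators from the
monodromy of Hecke functors is the method of V.~Lafforgue \cite{La}; see
\cite{LZ} for Drinfeld's version of it and \cite{NY} for sheaves on $\Bun_G$.
The filtration on the Hecke transform comes from \cite{BG1,BG2}.
Hamann \cite{Ha} splits its analogue for the Fargues--Fontaine curve under
stronger genericity assumptions. Deducing perversity from hard Lefschetz and
the vanishing of negative $\Ext$'s is Drinfeld's idea, recorded in
\cite{BG2}. The inversion in the Grothendieck group in \secref{inversion} is
also taken from \cite{BG2}, and \secref{simple} generalizes a calculation
made there for $GL_2$. The extension in \lemref{P} goes back to \cite{FFKM}.

\section{Background and overview}

\ssec{Notation and conventions}
We allow the same sheaf theories as \cite{BG2}: holonomic D-modules or
$\ell$-adic sheaves in characteristic $0$, sheaves in the classical topology,
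and $\ell$-adic sheaves for data defined over a finite field. We take the
ground field and the field of coefficients to be algebraically closed, write
$\BC$ for the latter, and omit Tate twists. The curve $X$ is connected of
genus $g$, and $[G,G]$ is simply connected.

Let $\Lambda$ be the coweight lattice of $G$, let $\Delta^+$ be the set of
positive coroots, and let $\Lambda^{pos}$ be the semigroup that it spans. Let
$h\in\ct$ be the sum of the positive roots of $G$. For $V\in\Rep(\cG)$ we
write $V(\nu)$ for the weight spaces and $V_n$ for the eigenspaces of $h$,
$n\in\mathbb Z$.

A \emph{graded object} is a family $\CF=(\CF^\mu)_{\mu\in\Lambda}$. For a
$\cT$-module $M$ we put
$$(M\otimes\CF)^\mu=\bigoplus_\nu M(\nu)\otimes\CF^{\mu-\nu}.$$
Statements about lengths, composition series and semisimplicity are
understood over each open substack of finite type. When $X^n$ parametrizes
the points at which Hecke functors act, we shift the t-structure on
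$Y\times X^n$ so that $\CF\boxtimes\BC_{X^n}$ is perverse for perverse $\CF$.

\ssec{Drinfeld's compactifications}
We follow \cite{BG1}. The stack $\BunBb^\mu$ classifies a $G$-bundle $P_G$
together with a \emph{generalized reduction of degree $\mu$}. This is a
$T$-bundle $P_T$ of degree $\mu$ and, for each dominant weight $\chi$ of $G$,
an injection of coherent sheaves $L^\chi_{P_T}\to\CV^\chi_{P_G}$, subject to
the Pl\"ucker relations. Here $\CV^\chi$ is the Weyl module. The projection
$\fpb$ to $\Bun_G$ is representable and proper; the projection to $\Bun_T$ is
denoted $\fqb$. We write $\fp$ for the restriction of $\fpb$ to the open
substack $\Bun_B^\mu$.

For $\lambda\in\Lambda^{pos}$ let $X^\lambda$ be the space of
$\Lambda^{pos}$-valued divisors of degree $\lambda$. Replacing $P_T$ by
$P_T(-D)$ defines a finite map
$$\ib_\lambda:X^\lambda\times\BunBb^{\mu+\lambda}\to\BunBb^\mu .$$
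Its restriction $\imath_\lambda$ to $X^\lambda\times\Bun_B^{\mu+\lambda}$ is
the embedding of the \emph{stratum of defect $\lambda$}. We put
$\CT\star\CF=(\ib_\lambda)_*(\CT\boxtimes\CF)$, and use the same symbol for
direct image under addition of divisors. Let $\IC^\mu$ be the intersection
cohomology sheaf of $\BunBb^\mu$, and $\CJ^\mu$ the extension by zero of
$\IC_{\Bun_B^\mu}$.

\ssec{Eisenstein series}
A $\cT$-local system $E$ gives rank one local systems $E^\nu$, $\nu\in\Lambda$.
\emph{We assume throughout that $E$ is regular}, i.e., that $E^\alpha$ is
non-trivial for all $\alpha\in\Delta^+$. Let $\CS(E)$ be the rank one local
system on $\Bun_T$ given by class field theory. Its pull-back under
$(P_T,x)\mapsto P_T(\nu x)$ is $\CS(E)\boxtimes E^\nu$. Put
$\Pi(\CF)=\fpb_!(\CF\otimes\fqb^*\CS(E))$ and
$$\CE^\mu=\Eis_!^\mu(E)=\Pi(\CJ^\mu),\qquad
\CL^\mu=\Eisb^\mu(E)=\Pi(\IC^\mu).$$
There is a natural map of graded objects $\pi:\CE\to\CL$. By the projection
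formula,
\begin{equation}\label{star}
\Pi(\CT\star\CF)\simeq R\Gamma(X^\lambda,\CT\otimes E^{(-\lambda)})\otimes\Pi(\CF),
\end{equation}
where $E^{(-\lambda)}$ has fiber $\bigotimes_k E^{-\lambda_k}_{x_k}$ at
$\sum\lambda_kx_k$.

\ssec{The space of deformations}
Let $\Def$ be the functor of deformations of $E$ as a $\cB$-local system,
with the induced $\cT$-local system held fixed. By regularity, $\cn_E$ has
neither $H^0$ nor $H^2$. Hence deformations have no automorphisms, and $\Def$
is a smooth formal scheme with cotangent space
$$\sW=H^1(X,\cn_E)^*=\bigoplus_{\alpha\in\Delta^+}H^1(X,E^{-\alpha}).$$
The torus $\cT$ acts on $\Def$. The summand of $\sW$ indexed by $\alpha$ has
weight $-\alpha$ and dimension $2g-2$.

Let $R=\CO_{\Def}$ be the direct sum of the weight spaces in the algebra of
functions on $\Def$, and $\fm$ its augmentation ideal. A graded lifting of
$\sW=\fm/\fm^2$ identifies $R$ with $\Sym(\sW)$. Fix $x_0\in X$. For
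$V\in\Rep(\cG)$, the fiber at $x_0$ of the universal deformation gives in the
same way a graded $R$-module $V_{univ}$.

\ssec{The main result}
Write $\sH^V$ for the Hecke functor at $x_0$. We prove the following three
statements, which are Theorems 1.5, 1.8 and 1.11 of \cite{BG2}.

\begin{thm}\label{perverse}
For every $\mu$, the objects $\Eis_!^\mu(E)$ and $\Eisb^\mu(E)$ are perverse.
\end{thm}

\begin{thm}\label{main}\hfill

\noindent{\em(1)} The graded algebra $R$ acts naturally on the graded
perverse sheaf $\Eis_!(E)$.

\noindent{\em(2)} We have $\on{Tor}_i^R(\BC,\Eis_!(E))=0$ for $i>0$, and
$\pi$ induces an isomorphism
$$\BC\otimes_R\Eis_!(E)\simeq\Eisb(E).$$
\end{thm}

\begin{thm}\label{Hecke}
There is a canonical isomorphism of graded $R$-modules
$$\sH^V(\Eis_!(E))\simeq V_{univ}\otimes_R\Eis_!(E),$$
compatible with the monodromy along $X$ on both sides.
\end{thm}

\ssec{Results that we use}\label{inputs}\hfill

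\smallskip
\noindent{\bf(a)} \emph{The boundary} \cite[Theorem 11.6]{BFG}. The complement
of $\Bun_B^\mu$ in $\BunBb^\mu$ is the support of an effective Cartier
divisor. In particular, $\CJ^\mu$ is perverse.

\smallskip
\noindent{\bf(b)} \emph{Stalks} \cite[Theorem 1.12 and Sect.~4]{BFGM}. For a
partition $\mathbf n$ of $\lambda$, i.e., an expression
$\lambda=\sum_{\alpha\in\Delta^+}n_\alpha\alpha$, let
$a_{\mathbf n}:\prod X^{(n_\alpha)}\to X^\lambda$ be the addition map. Then
$$\imath_\lambda^*\IC^\mu\simeq\fS^\lambda\boxtimes\IC_{\Bun_B^{\mu+\lambda}},
\qquad
\fS^\lambda=\bigoplus_{\mathbf n}(a_{\mathbf n})_*
\Bigl(\underset{\alpha}\boxtimes\,\BC_{X^{(n_\alpha)}}[2n_\alpha]\Bigr).$$

\smallskip
\noindent{\bf(c)} \emph{Hecke functors} \cite{MV}, \cite[Sect.~3]{BG1}.
Geometric Satake gives functors $H^V$ from sheaves on $\Bun_G$ to sheaves on
$\Bun_G\times X$. The functor $H^{V,W}=H^VH^W=H^WH^V$ takes values in sheaves
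on $\Bun_G\times X^2$, and restricts to $H^{V\otimes W}$ on the diagonal.
Thus the $\sH^V$ form an action of $\Rep(\cG)$, and $\sH^V$ is adjoint to
$\sH^{V^*}$.

Let $V$ be irreducible with highest weight $\eta$. Let $\CH^\eta$ classify
modifications $P_G$ of $P'_G$ at a point $x$ such that
$\CV^\chi_{P'_G}(-\langle\chi,\eta\rangle x)\subset\CV^\chi_{P_G}$ for all
$\chi$. We normalize $H^V$ so that it carries sheaves from $P'_G$ to $P_G$,
with kernel the fiberwise intersection cohomology sheaf of $\CH^\eta$. A
generalized reduction of $P'_G$ induces one of $P_G$, with $T$-bundle
$P'_T(-\eta x)$. This defines a map
$$\phi:\CH^\eta\times_{\Bun_G}\BunBb^\mu\to\BunBb^{\mu-\eta}\times X,$$
and the same kernel, followed by $\phi_!$, defines a functor $\Hup^V$. It
commutes with $\star$. By base change, $H^V\Pi(\CF)$ is the direct image
under $\fpb\times\on{id}$ of $\Hup^V(\CF)\otimes(\fqb^*\CS(E)\boxtimes E^\eta)$.

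For $\CF$ on $\BunBb^{\mu-\nu}$, let $\CF\sh\nu$ be the direct image of
$\CF\boxtimes\BC_X$ under the closed embedding
$(P,x)\mapsto(\ib_{\eta-\nu}((\eta-\nu)x,P),x)$ into
$\BunBb^{\mu-\eta}\times X$. By \cite[Theorem 3.1.4]{BG1},
\begin{equation}\label{Hecke up}
\Hup^V(\IC^\mu)\simeq\bigoplus_\nu V(\nu)\otimes\IC^{\mu-\nu}\sh\nu,
\end{equation}
and therefore
\begin{equation}\label{Hecke down}
H^V(\CL^\mu)\simeq\bigoplus_\nu V(\nu)\otimes\CL^{\mu-\nu}\boxtimes E^\nu .
\end{equation}

\smallskip
\noindent{\bf(d)} \emph{The functional equation} \cite[Theorem 2.2.4]{BG1}.
For regular $E$ and $w$ in the Weyl group,
$$\Eisb^\mu(E)\simeq\Eisb^{w\cdot\mu}(E^w).$$
Here $(E^w)^{w\nu}=E^\nu$ and $w\cdot\mu=w(\mu+\delta)-\delta$, with
$\delta=(g-1)\sum_{\alpha\in\Delta^+}\alpha$. The value of $\delta$ will play
no role.

\smallskip
\noindent{\bf(e)} \emph{The decomposition theorem} \cite{BBD,Dr,Mo}. The
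direct image of a simple perverse sheaf under a projective morphism has
semisimple perverse cohomology and satisfies the relative hard Lefschetz
theorem.

\section{Perversity of Eisenstein series}

In this section we prove \thmref{perverse} and compute the class of $\CE$ in
the Grothendieck group.

\ssec{}
By regularity and the K\"unneth formula, the cohomology of $X^{(n)}$ with
coefficients in the symmetric power of $E^{-\alpha}$ is
$\bigwedge^nH^1(X,E^{-\alpha})[-n]$. Filter $\IC^\mu$ by strata and apply
\ref{inputs}(b) and \eqref{star}. We find that the cone of
$\pi:\CE^\mu\to\CL^\mu$ is a finite iterated extension of the objects
\begin{equation}\label{cone}
({\textstyle\bigwedge^n}\sW)(-\lambda)\otimes\CE^{\mu+\lambda}[n],\qquad n\geq1 .
\end{equation}
Let $\Xi$ be the finite set of those $\xi$ for which $-\xi$ is a weight of
$\bigwedge\sW$. It contains $0$ and does not depend on $E$. We call $\mu$
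\emph{deep} if $\mu+\xi$ is regular dominant for all $\xi\in\Xi$.

Write $\mu^+$ for the dominant conjugate of $\mu$, and $\mu'\preceq\mu$ if
$\langle\chi,\mu'\rangle\leq\langle\chi,\mu\rangle$ for all dominant $\chi$.

\begin{lem}\label{two}
Suppose that $P_G$ has a $B$-reduction of degree $\mu$ and a generalized
reduction of degree $\mu'$. Then $\mu'\preceq\mu^+$. If $\mu'=\mu$ is regular
dominant, the two reductions coincide.
\end{lem}

\begin{proof}
The first reduction filters $\CV^\chi_{P_G}$ by line bundles of degrees
$\langle\chi',\mu\rangle\leq\langle\chi,\mu^+\rangle$, where $\chi'$ runs over
the weights of $\CV^\chi$. The line bundle of the second reduction has degree
$\langle\chi,\mu'\rangle$ and maps non-trivially to one of them. If $\mu'=\mu$
is regular dominant, only the subbundle with $\chi'=\chi$ has large enough
degree.
\end{proof}

\begin{lem}\label{deep}
Let $\mu$ be deep.

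\noindent{\em(1)} There are an open embedding $j_\mu:\CU_\mu\to\Bun_G$ and a
simple perverse sheaf $\CS_\mu$ on $\CU_\mu$ with $\CE^\mu=j_{\mu!}\CS_\mu$ and
$\CL^\mu=j_{\mu!*}\CS_\mu$.

\noindent{\em(2)} $R\Hom(\CE^\mu,\CL^{\mu+\lambda})=0$ for
$0\neq\lambda\in\Lambda^{pos}$.

\noindent{\em(3)} If $\mu'\neq\mu$ is deep, then $\CL^{\mu'}\not\simeq\CL^\mu$.
\end{lem}

\begin{proof}
At first let $\mu$ be any regular dominant coweight. Let $\CU_\mu$ be the
complement of $\fpb(\BunBb^\mu-\Bun_B^\mu)$. By \lemref{two}, its preimage
in $\BunBb^\mu$ is $\Bun_B^\mu$, and the proper map $\Bun_B^\mu\to\CU_\mu$ has
at most one point in each geometric fiber. Hence
$\CS_\mu:=\CL^\mu|_{\CU_\mu}$ is a simple perverse sheaf, and
$\CE^\mu=j_{\mu!}\CS_\mu$ lies in perverse degrees $\leq0$. Point (2) follows,
because $\CL^{\mu+\lambda}$ vanishes on $\CU_\mu$.

Now let $\mu$ be deep. The $*$-restriction of $\CL^\mu$ to the complement of
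$\CU_\mu$ is the cone of $\pi$, which lies in degrees $\leq-1$ by
\eqref{cone}. The Verdier dual of $\Eisb^\mu(E)$ is $\Eisb^\mu(E^{-1})$, so
the $!$-restriction lies in degrees $\geq1$. This proves (1). If
$\CL^{\mu'}\simeq\CL^\mu$, then $\fp(\Bun_B^{\mu'})$ and $\fp(\Bun_B^\mu)$ are
open and dense in the same support, so they meet, and $\mu'=\mu$ by
\lemref{two}.
\end{proof}

\begin{prop}\label{L}
Every $\CL^\mu$ is a non-zero semisimple perverse sheaf.
\end{prop}

\begin{proof}
We claim that if $\mu_0$ is dominant and far enough from the walls, then
\begin{equation}\label{negative}
\Hom(\CL^{\mu_0},\CL^\mu[i])=0\quad\text{for all }\mu\text{ and all }i<0 .
\end{equation}
By the functional equation, $\CL^\mu\simeq\Eisb^{\mu'}(E')$ with $E'$ regular
and $\mu'+\delta$ dominant. By \eqref{cone} and its Verdier dual,
$\CL^{\mu_0}$ is a finite iterated extension of $!$-direct images from the
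stacks $\Bun_B^{\mu_0+\xi}$, and $\Eisb^{\mu'}(E')$ is one of $*$-direct images
from the stacks $\Bun_B^{\mu'+\xi'}$, where $\xi,\xi'\in\Xi$. Suppose that
$R\Hom(\CL^{\mu_0},\CL^\mu)\neq0$. By base change, some $G$-bundle has
reductions of degrees $\mu_0+\xi$ and $\mu'+\xi'$. \lemref{two} gives
$$\mu'+\xi'\preceq\mu_0+\xi\preceq(\mu'+\xi')^+ .$$
The distance from $\mu'+\xi'$ to the dominant cone is bounded in terms of $G$
and $g$. Hence so is the distance between the two outer terms. Since the cone
defining $\preceq$ contains no line, $\mu'-\mu_0$ is bounded as well. Thus
$\mu'$ is deep, both sheaves in \eqref{negative} are perverse, and the claim
follows.

Let $\CM=\sH^V(\CL^{\mu_0})$ with $V$ irreducible. By adjunction,
\eqref{Hecke down} and \eqref{negative},
$$\Hom(\CM,\CM[i])=\Hom(\CL^{\mu_0},\sH^{V^*\otimes V}(\CL^{\mu_0})[i])=0
\quad\text{for } i<0 .$$
On the other hand, $\CM$ is the direct image of a simple perverse sheaf under
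the projective map $\CH^\eta|_{x_0}\to\Bun_G$, so \ref{inputs}(e) applies. Let
$k\geq0$ be its top perverse degree. Hard Lefschetz shows that $-k$ is the
bottom degree, and gives a non-zero map
$$\CM\to{}^pH^k(\CM)[-k]\simeq{}^pH^{-k}(\CM)[-k]\to\CM[-2k].$$
So $k=0$, and $\CM$ is perverse and semisimple. By \eqref{Hecke down}, every
$\CL^\mu$ is a summand of such an $\CM$. It is non-zero, because $\CL^{\mu_0}$
is in turn a summand of some $\sH^V(\CL^\mu)$.
\end{proof}

\ssec{}\label{inversion}
Let $\on{sgn}_n$ be the sign-isotypic summand of the direct image of $\BC$
under $X^n\to X^{(n)}$. Define a perverse sheaf on $X^\lambda$ by
$$\fA^\lambda=\bigoplus_{\mathbf n}(a_{\mathbf n})_*
\Bigl(\underset{\alpha}\boxtimes\on{sgn}_{n_\alpha}[n_\alpha]\Bigr).$$
For $n>0$ we have
$\sum_{i+j=n}(-1)^j[\on{Ind}_{S_i\times S_j}^{S_n}(1\otimes\on{sgn})]=0$. Hence
$\sum_{\lambda'+\lambda''=\lambda}[\fA^{\lambda'}\star\fS^{\lambda''}]=0$ in the
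Grothendieck group for $\lambda\neq0$. By \ref{inputs}(b),
$[\IC^\mu]=\sum[\fS^\lambda\star\CJ^{\mu+\lambda}]$, and so
\begin{equation}\label{J}
[\CJ^\mu]=\sum_\lambda\,[\fA^\lambda\star\IC^{\mu+\lambda}].
\end{equation}
Each $\fA^\lambda\star\IC^{\mu+\lambda}$ is a semisimple perverse sheaf, since
$\ib_\lambda$ is finite. As $\CJ^\mu$ is perverse, its composition factors are
the simple summands of these sheaves. By \eqref{star} and regularity,
$$\Pi(\fA^\lambda\star\IC^{\mu+\lambda})\simeq
\Sym(\sW)(-\lambda)\otimes\CL^{\mu+\lambda}.$$
Hence $\CE^\mu$ is an iterated extension of summands of these perverse sheaves.
This proves \thmref{perverse}. It also shows that $\pi$ is surjective, and that
\begin{equation}\label{length}
[\CE^\mu]=[(\Sym(\sW)\otimes\CL)^\mu].
\end{equation}
Over an open substack of $\Bun_G$ of finite type only finitely many $\lambda$
contribute, because the degrees of line subsheaves are bounded there. We put
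$\CK=\ker(\pi)$.

\medskip
\noindent\emph{Remark.} We did not assume that $E^w\not\simeq E$ for $w\neq1$.
The proof in \cite[Sect.~10.1]{BG2} (version of January 2007) starts by
reducing to that case, which is not always possible. For $G=G_2$, a local
system whose monodromy group is the $2$-torsion subgroup of $\cT$ is regular
and is fixed by the longest element of the Weyl group.

\section{Construction of the action}

In this section we prove \thmref{main}(1) and \thmref{Hecke}.

\ssec{}
Let $\sL$ be the category of local systems on $X$ that are iterated extensions
of the $E^\nu$. Let $\Gamma$ be its Tannakian group for the fiber at $x_0$. The
local system $E$ is a homomorphism $\Gamma\to\cT$, whose kernel $\Gamma_u$ is
pro-unipotent. Choose a Levi decomposition $\Gamma=S\ltimes\Gamma_u$. Then $S$
is diagonalizable, and regularity says that $\cg^S=\ct$.

Call a perverse sheaf on $Y\times X^n$ \emph{admissible} if it is an iterated
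extension of sheaves $\CF\boxtimes E^{\nu_1}\boxtimes\dots\boxtimes E^{\nu_n}$.
Admissible sheaves form a Serre subcategory, on which the restriction
$\CG\mapsto\CG_0$ to $Y\times(x_0,\dots,x_0)$ is exact and faithful.

\begin{lem}\label{monodromy}
There is a unique functorial action of $\Gamma^n$ on $\CG_0$, for admissible
$\CG$, which is the usual monodromy when
$\CG=\CF\boxtimes L_1\boxtimes\dots\boxtimes L_n$ with $L_i\in\sL$. If $Y$ is
of finite type, every admissible $\CG$ is a quotient of such a product, with
$\CF=\CG_0$.
\end{lem}

\begin{proof}
We may assume that $Y$ is of finite type. Let $\CR$ be the ind-object of $\sL$
given by the regular representation $\CO(\Gamma)$. For $L\in\sL$ we have
$H^0(X,L\otimes\CR)=L_{x_0}$. Also $H^1(X,L\otimes\CR)=0$, because $\CR$ is
injective and $\sL$ is closed under extensions. Let
$\on{pr}:Y\times X^n\to Y$ be the projection. By the K\"unneth formula and
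d\'evissage, $\on{pr}_*(\CG\otimes\CR^{\boxtimes n})$ has no perverse
cohomology in negative degrees or in degree $1$, and the natural map from its
${}^pH^0$ to $\CG_0$ is an isomorphism. The second action of $\Gamma$ on
$\CO(\Gamma)$ gives the required action.

Since $\CG_0$ has finite length, we may replace $\CR$ here by a large enough
subobject $L\in\sL$. Adjunction then gives a map
$\CG_0\boxtimes(L^*)^{\boxtimes n}\to\CG$, which is surjective because it is
so at $x_0$. Uniqueness follows.
\end{proof}

\ssec{}
Let $\CC$ be the category of perverse sheaves on $\Bun_G$ whose composition
factors are among those of the $\CL^\mu$. It contains the $\CE^\mu$. By
\eqref{Hecke down}, \propref{L} and d\'evissage, $H^V$ and $H^{V,W}$ are exact
functors from $\CC$ to admissible sheaves, and $\sH^V$ preserves $\CC$.

So each $\gamma\in\Gamma$ gives an automorphism $\gamma_V$ of the functor
$\sH^V$ on $\CC$, natural in $V$. The group $\Gamma\times\Gamma$ acts on
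$\sH^{V\otimes W}=\sH^V\sH^W=\sH^W\sH^V$, and
\begin{equation}\label{slots}
(\gamma,1)=\gamma_V\sH^W=\sH^W(\gamma_V),\qquad
(1,\gamma)=\gamma_W\sH^V=\sH^V(\gamma_W),\qquad
(\gamma,\gamma)=\gamma_{V\otimes W}.
\end{equation}
Indeed, by \lemref{monodromy} such identities may be checked on external
products, where they are obvious.

\ssec{}
A \emph{filtered eigenobject} is a graded object $\CF$ of $\CC$ together with
finite decreasing $\Gamma$-stable filtrations $F$ on all $\sH^V\CF$ and
$\Gamma$-equivariant isomorphisms
$$\gr^n_F\sH^V\CF\simeq V_n\otimes\CF,$$
functorial in $V$. Here $\Gamma$ acts on $V_n$ through $E$. A morphism is a map
$f$ such that each $\sH^V(f)$ preserves $F$ and induces $1\otimes f$ on the
associated graded. We get an additive category $\CD$. Idempotents split in
it, and a morphism is invertible as soon as the underlying map is.

The functors $\sH^W$ act on $\CD$: we filter $\sH^V\sH^W\CF=\sH^W\sH^V\CF$ by
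the subobjects $\sH^W(F^n\sH^V\CF)$. By \eqref{slots}, the $\gamma_W$ are
morphisms in $\CD$. So are the maps induced by morphisms in $\Rep(\cG)$.

\begin{prop}\label{filtration}\hfill

\noindent{\em(1)} $\CE$ is naturally a filtered eigenobject.

\noindent{\em(2)} With the induced filtrations, so is $\CK$; that is,
$\gr\sH^V\CK=V\otimes\CK$.

\noindent{\em(3)} On $\sH^{V\otimes W}\CE$ put $F_1^a=\sH^W(F^a\sH^V\CE)$ and
$F_2^b=\sH^V(F^b\sH^W\CE)$. Then $F^n=\sum_{a+b=n}F_1^a\cap F_2^b$. The
filtration induced by $F_2$ on $\gr_1^a=V_a\otimes\sH^W\CE$ is $V_a\otimes F$,
and symmetrically for $F_1$. The three resulting identifications of
$\gr_1^a\gr_2^b$ with $V_a\otimes W_b\otimes\CE$ coincide.
\end{prop}

\begin{proof}
(1) Let $V$ be irreducible with highest weight $\eta$, and put
$Y=\CH^\eta\times_{\Bun_G}\Bun_B^\mu$. Let $Y_\nu\subset Y$ be the locus where
the reduction induced on $P_G$ has defect $(\eta-\nu)x$. The union of the
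$Y_\nu$ with $\nu(h)\geq n$ is open. The map $Y_\nu\to\Bun_B^{\mu-\nu}\times X$
is a fibration with connected structure group, whose fiber is the intersection
of a Schubert variety with a semi-infinite orbit. By \cite[Theorem 3.5]{MV},
the compactly supported cohomology of the kernel along this fiber is the weight
space $V(\nu)$, placed in the degree that compensates for the change in
$\dim\Bun_B$. Hence $\Hup^V(\CJ^\mu)$ has a filtration with
\begin{equation}\label{gr up}
\gr^n=\bigoplus_{\nu(h)=n}V(\nu)\otimes\CJ^{\mu-\nu}\sh\nu .
\end{equation}
Its direct image is a filtration of $H^V(\CE^\mu)$ with pieces
$V(\nu)\otimes\CE^{\mu-\nu}\boxtimes E^\nu$. We restrict it to $x_0$ and extend
to all $V$ by additivity.

(2) The map $\Hup^V(\CJ^\mu)\to\Hup^V(\IC^\mu)$ is surjective, because by
\eqref{J} and \eqref{Hecke up} the functor $\Hup^V$ takes the composition
factors of $\CJ^\mu$ to perverse sheaves. Filter the target by $\nu(h)$, using
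\eqref{Hecke up}. The only simple quotient of $\CJ^{\mu-\nu}\sh\nu$ is
$\IC^{\mu-\nu}\sh\nu$. Hence our map preserves the filtrations, and on the
associated graded it is the sum of maps
$$t_\nu\otimes\on{can}:V(\nu)\otimes\CJ^{\mu-\nu}\sh\nu\to
V(\nu)\otimes\IC^{\mu-\nu}\sh\nu,\qquad t_\nu\in\on{End}(V(\nu)).$$
Each $t_\nu$ is surjective, since no other piece of \eqref{gr up} maps
non-trivially to $\IC^{\mu-\nu}\sh\nu$. So $\gr\sH^V(\pi)=t\otimes\pi$ with $t$
invertible. This map is surjective with kernel $V\otimes\CK$, as required.

(3) All three filtrations come from filtrations of the admissible sheaf
$H^{V,W}(\CE)$ by subobjects. For $F_1$ and $F_2$ this is clear. For $F$,
repeat the construction in (1) on the Hecke stack over $X^2$, stratifying by
the total degree of the saturated reduction of $P_G$. By
\cite[Proposition 6.4]{MV} and its proof, the compactly supported cohomology
along the semi-infinite strata is constant over $X^2$, and the resulting
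comparison of fibers on and off the diagonal is the tensor structure on the
weight functor. (As usual, the parity signs are absorbed in the commutativity
constraint of $\Rep(\cG)$.) So the graded pieces are the sheaves
$V(\nu)\otimes W(\nu')\otimes\CE^{\mu-\nu-\nu'}\boxtimes E^\nu\boxtimes E^{\nu'}$,
and on the diagonal we recover (1) for $V\otimes W$.

Restriction of admissible sheaves to the complement of the diagonal is exact
and fully faithful, so we may check the assertions there. There the two
modifications are independent, the Hecke stack is stratified by pairs
$(\nu,\nu')$, and the assertions follow from the K\"unneth formula.
\end{proof}

In particular, by (3), each $F^b\sH^W\CE$ is a subobject of $\sH^W\CE$ in $\CD$,
and $\gr^b\sH^W\CE\simeq W_b\otimes\CE$ in $\CD$.

\begin{prop}\label{split}
There are isomorphisms $\sigma_V:V\otimes\CE\to\sH^V\CE$ in $\CD$, functorial
in $V$, that split the filtrations and have the following properties.

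\noindent{\em(1)} $\sigma_V$ is $S$-equivariant, and
$\sigma_V(V\otimes\CK)=\sH^V\CK$.

\noindent{\em(2)} $\sH^V(a)\circ\sigma_V=\sigma_V\circ(1\otimes a)$ for every
endomorphism $a$ of $\CE$ in $\CD$, of any degree.

\noindent{\em(3)} $\sigma_{V\otimes W}=\sH^V(\sigma_W)\circ(\sigma_V\otimes 1_W)$.
\end{prop}

\begin{proof}
The plan is to make the element $h$ act on $\sH^V\CE$ and to take its
eigenspaces.

Let $\CF\in\CD$. Since $\cg^S=\ct=\cg_0$, the $S$-invariants in $\sH^\cg\CF$
lie in $F^0$ and map isomorphically onto $\gr^0=\ct\otimes\CF$. Let
$\iota_\CF:\CF\to\sH^\cg\CF$ be the $S$-invariant lift of $h\otimes1$. Using the
action map $V\otimes\cg\to V$, define
$$h_V(\CF):\ \sH^V\CF\xrightarrow{\ \sH^V(\iota_\CF)\ }\sH^{V\otimes\cg}\CF
\longrightarrow\sH^V\CF .$$
This endomorphism is natural in $V$ and in $\CF\in\CD$. By \eqref{slots} it
commutes with $S$, and $\iota_{\sH^W\CF}=\sH^W(\iota_\CF)$. Since $\cg$ acts on
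$V\otimes W$ by the Leibniz rule, it follows that
\begin{equation}\label{Leibniz}
h_{V\otimes W}(\CF)=h_V(\sH^W\CF)+\sH^V(h_W(\CF)).
\end{equation}

Now take $\CF=\CE$. The projector onto the $S$-invariants in $F^0\sH^\cg\CE$ is
a linear combination of elements of $S$, so it is a morphism in $\CD$. The map
$F^0\sH^\cg\CE\to\ct\otimes\CE$ is one too. Hence $\iota_\CE$, and therefore
$h_V(\CE)$, are morphisms in $\CD$. By \propref{filtration}(3), the map
$\sH^V(\iota_\CE)$ sends $F^n$ into $F_1^n\cap F_2^0\subset F^n$, and it induces
$v\mapsto v\otimes h$ on the associated graded. So $h_V(\CE)$ preserves $F$ and
acts on $\gr^n$ as the scalar $n$. Its $n$-eigenspace is thus a summand of
$\sH^V\CE$ in $\CD$, which maps isomorphically onto $V_n\otimes\CE$. Let
$\sigma_V$ be the sum of the inverse maps.

Properties (1) and (2) follow from the naturality of $h_V$, its commutation
with $S$, and \propref{filtration}(2). To prove (3), restrict the right-hand
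side to $V_a\otimes W_b\otimes\CE$. Its image lies in $F_1^a\cap F_2^b$, and it
induces the identity on $\gr_1^a\gr_2^b$. On this image $\sH^V(h_W(\CE))$ acts
as $b$. Also $h_V(\sH^W\CE)$ acts on it as $a$, by naturality with respect to
the morphism $\sigma_W$ of $\CD$. By \eqref{Leibniz}, the image lies in the
$(a+b)$-eigenspace of $h_{V\otimes W}(\CE)$. These conditions characterize
$\sigma_{V\otimes W}$.
\end{proof}

\ssec{Proof of \thmref{main}(1) and \thmref{Hecke}}\label{action}
For $\gamma\in\Gamma$ put
$$\rho_V(\gamma)=\sigma_V^{-1}\circ\gamma_V\circ\sigma_V\in
\on{End}_\CD(V\otimes\CE).$$
In a basis of weight vectors this is a matrix of endomorphisms of $\CE$ in
$\CD$. The entry leading from weight $\nu$ to weight $\nu'$ has degree
$\nu-\nu'$. Let $A$ be the graded algebra generated by all these entries.

Since $\gamma_V$ commutes with $\sH^V(a)$, \propref{split}(2) shows that the
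entries commute with every endomorphism $a$ of $\CE$ in $\CD$. Hence
\emph{$A$ is commutative}. By \eqref{slots} and \propref{split}(2),(3), the
isomorphism $\sigma_{V\otimes W}$ takes $\rho_V(\gamma)\otimes1$ to
$(\gamma,1)$ and $1\otimes\rho_W(\gamma)$ to $(1,\gamma)$. Therefore
$$\rho_{V\otimes W}(\gamma)=\rho_V(\gamma)\otimes\rho_W(\gamma),$$
and the $\rho_V(\gamma)$ come from an element $\rho(\gamma)\in\cG(A)$. This
element preserves the filtration of each $V$ by eigenvalues of $h$, and acts
on the associated graded through $E$. So $\rho$ is a homomorphism
$\Gamma\to\cB(A)$ lifting $E$. In particular, $A$ is graded by
$-\Lambda^{pos}$, its degree $0$ part is $\BC$, and $\rho$ reduces to $E$ modulo
the augmentation ideal.

The homomorphism $\rho$ is algebraic. Indeed, the $\sH^V\CE^\mu$ have
filtrations whose pieces are isotypic for a list of characters that depends
only on $V$. The groups $\Ext^1$ between characters of $\Gamma$ are
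finite-dimensional, being of the form $H^1(X,E^\nu)$. By induction on the
length of the list, the matrix coefficients of all the $\sH^V\CE^\mu$ lie in
one finite-dimensional subspace of $\CO(\Gamma)$. Taking $V$ faithful, we also
see that $A$ is finitely generated.

Thus $\rho$ defines a deformation of $E$ over the completion of $A$. The action
of $\cT$ on $A$ by the grading has the same effect on $\rho$ as conjugation. So
the classifying map is $\cT$-equivariant and gives a homomorphism of graded
algebras $R\to A$. \emph{This is the action of $R$ on $\CE$.}

By the universal property, $V_{univ}\otimes_RA\simeq V\otimes A$, with $\Gamma$
acting on the right through $\rho$. This identification is unique, hence graded.
We obtain
$$V_{univ}\otimes_R\CE\simeq V\otimes\CE\xrightarrow{\ \sigma_V\ }\sH^V\CE .$$
The composite is $\Gamma$-equivariant by the definition of $\rho$, and
$R$-linear by \propref{split}(2).

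Finally, the construction does not depend on our choices. Any other Levi
subgroup has the form $uSu^{-1}$ with $u\in\Gamma_u$. Using it replaces
$\iota_\CE$ by $u_\cg\circ\iota_\CE$, $\sigma_V$ by $u_V\circ\sigma_V$, and
$\rho$ by its conjugate under $\rho(u)$, which is an isomorphic deformation.
The point $x_0$ enters the action only through the fiber functor on $\sL$, and
any two of these fiber functors are isomorphic. \qed

\section{The special fiber}

In this section we deduce \thmref{main}(2) from the following statement, which
will be proved in \secref{simple}.

\begin{prop}\label{rank one}
Let $\alpha$ be a simple coroot and let $\mu$ be arbitrary. There is an
extension
$$0\to H^1(X,E^{-\alpha})\otimes\CL^{\mu+\alpha}\to\CQ\to\CL^\mu\to0$$
and a representation $V$ with the following property. If $\CQ_\ell$ is the
push-out of $\CQ$ along a non-zero functional $\ell$ on $H^1(X,E^{-\alpha})$,
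then $\Gamma_u$ acts non-trivially on $\sH^V\CQ_\ell$.
\end{prop}

\ssec{}\label{generators}
Fix $\mu$ such that $\mu$ and all $\mu+\alpha$, $\alpha\in\Delta^+$, are deep.
The cone of $\CE^\mu\to\CL^\mu$ is $\CK^\mu[1]$. So \eqref{cone} presents
$\CK^\mu$ as an iterated extension of objects in degrees $\leq0$, of which only
those with $n=1$ contribute to ${}^pH^0$. Hence:

\smallskip
\noindent$(*)$ \emph{$\CK^\mu$ has a finite filtration whose pieces are
quotients of the $\CE^{\mu+\alpha}$, with $2g-2$ pieces for each
$\alpha\in\Delta^+$.}

\smallskip
By \lemref{deep}(1), every non-zero quotient of $\CE^{\mu+\alpha}$ surjects
onto $\CL^{\mu+\alpha}$, and this is its only simple quotient.

\begin{lem}\label{detect}
Let $\mu$ be as above, $\alpha\in\Delta^+$, and let $\CQ'$ be a non-split
extension of $\CL^\mu$ by $\CL^{\mu+\alpha}$. Then $\Gamma_u$ acts non-trivially
on $\sH^V\CQ'$ for some $V$.
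\end{lem}

\begin{proof}
By \lemref{deep}(2) we have
$\Ext^1(\CL^\mu,\CL^{\mu+\alpha})=\Hom(\CK^\mu,\CL^{\mu+\alpha})$. By $(*)$ and
\lemref{deep}(3), this space has dimension at most $2g-2$.

Choose $w$ such that $w\alpha$ is simple. The functional equation identifies
$\CL^\mu$ and $\CL^{\mu+\alpha}$ with $\Eisb^{w\cdot\mu}(E^w)$ and
$\Eisb^{w\cdot\mu+w\alpha}(E^w)$. The categories $\sL$ and $\CC$ and the group
$\Gamma_u$ are the same for $E^w$ as for $E$. So \propref{rank one}, applied to
$E^w$, gives a linear map $\ell\mapsto[\CQ_\ell]$ from a space of dimension
$2g-2$ to $\Ext^1(\CL^\mu,\CL^{\mu+\alpha})$. It is injective, because by
\eqref{Hecke down} the group $\Gamma_u$ acts trivially on the Hecke transforms
of the split extension. Hence it is bijective, and $\CQ'\simeq\CQ_\ell$ for some
$\ell\neq0$.
\end{proof}

\ssec{}
Let us prove that $\fm\CE=\CK$.

The group $\Gamma_u$ acts trivially on $\sH^V\CL$. So for $u\in\Gamma_u$ the map
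$u_V-1$ sends $\sH^V\CE$ into $\sH^V\CK=\sigma_V(V\otimes\CK)$. In other words,
the entries of $\rho_V(u)-1$ send $\CE$ into $\CK$. These entries generate the
augmentation ideal of $A$, because $\rho$ agrees with $E$ on $S$. Hence
$\fm\CE\subset\CK$.

Put $\CN=\CK/\fm\CE$. By \propref{split}(1),(2) and the exactness of $\sH^V$,
we have $\sH^V\CN\simeq V\otimes\CN$. Every element of $\Lambda$ is a weight of
some $V$. So it is enough to show that $\CN^\mu=0$ for a single $\mu$, which we
take as in \secref{generators}.

Suppose that $\CN^\mu\neq0$. By $(*)$, it surjects onto some $\CL^{\mu+\alpha}$.
Then $(\CE/\fm\CE)^\mu$ has a quotient $\CQ'$ which is an extension of $\CL^\mu$
by $\CL^{\mu+\alpha}$. It is non-split, since
$\Hom(\CE^\mu,\CL^{\mu+\alpha})=0$. But by \thmref{Hecke},
$$\sH^V(\CE/\fm\CE)\simeq(V_{univ}/\fm V_{univ})\otimes(\CE/\fm\CE),$$
and $\Gamma$ acts on the right-hand side through $E$. So $\Gamma_u$ acts
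trivially on every $\sH^V\CQ'$. This contradicts \lemref{detect}.

\ssec{}
We now know that $\CE/\fm\CE=\CL$, and it remains to prove the vanishing of
higher Tor's. Work in a fixed degree and over an open substack of finite type,
where the $\fm$-adic filtration of $\CE$ is finite. The map
$$\Sym(\sW)\otimes\CL\to\bigoplus_k\fm^k\CE/\fm^{k+1}\CE$$
is surjective. By \eqref{length} the two sides have the same length, so it is
an isomorphism.

The objects $\on{Tor}_i^R(\BC,\CE)$ are computed by the Koszul complex
$\bigwedge^\bullet\sW\otimes\CE$. Filter it by the subcomplexes with terms
$\bigwedge^i\sW\otimes\fm^{k-i}\CE$. The associated graded is the Koszul complex
of $\Sym(\sW)$ tensored with $\CL$, which has homology only in degree $0$. This
completes the proof of \thmref{main}. \qed

\section{The case of a simple coroot}\label{simple}

This section is devoted to the proof of \propref{rank one}. Thus, $\alpha$ is
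now a simple coroot.

\ssec{}
Let $\CU^\mu_\alpha\subset\BunBb^\mu$ be the open substack where the defect is
$0$ or $\alpha$, and put $\CT=\BC_X[1]\star\IC^{\mu+\alpha}$. By \eqref{J}, the
restriction of $\CJ^\mu$ to $\CU^\mu_\alpha$ is an extension of $\IC^\mu$ by
$\CT$.

\begin{lem}\label{P}
This extension is the restriction of an extension $0\to\CT\to\CP\to\IC^\mu\to0$
on all of $\BunBb^\mu$.
\end{lem}

\begin{proof}
Add the remaining strata one at a time, in order of increasing $\lambda(h)$.
The extension continues uniquely across the stratum of defect $\lambda$ if
$$\Hom(\imath_\lambda^*\IC^\mu,\imath_\lambda^!\CT[k])=0\quad\text{for }k\leq2 .$$
By \ref{inputs}(b), $\imath_\lambda^*\IC^\mu$ lies in degrees $\leq-1$, and its
${}^pH^{-1}$ is supported on $X\times\Bun_B$, with $X\subset X^\lambda$ the main
diagonal. The object $\imath_\lambda^!\CT$ vanishes unless
$\lambda-\alpha\in\Lambda^{pos}$, in which case it is
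$(\BC_X[1]\star\mathbb D\fS^{\lambda-\alpha})\boxtimes\IC_{\Bun_B}$. It lies in
degrees $\geq1$. Its ${}^pH^1$ is either zero or the direct image of
$\IC_{X\times X\times\Bun_B}$ under a finite map, so it has no subobject
supported on $X\times\Bun_B$. The vanishing follows.
\end{proof}

We take $\CQ=\Pi(\CP)$. By \eqref{star}, it is an extension of the required form.

\ssec{}
Let $V$ be an irreducible representation whose highest weight $\eta$ is not
fixed by the reflection $s_\alpha$, so that $\dim V(\eta-\alpha)=1$. Put
$\mu'=\mu-\eta+\alpha$, and consider the finite map
$$m:X\times X\times\BunBb^{\mu'}\to\BunBb^{\mu-\eta}\times X,\qquad
m(y,x,P)=(\ib_\alpha(y,P),x).$$
Over $\CU:=\CU_\alpha^{\mu-\eta}\times X$ it is a closed embedding of
$X\times X\times\Bun_B^{\mu'}$. With $\Delta\subset X\times X$ the diagonal, the
perverse sheaves
$$\CA=m_*(\BC_{X\times X}[1]\boxtimes\IC^{\mu'}),\qquad
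\CB=m_*(\BC_\Delta\boxtimes\IC^{\mu'})$$
are therefore simple.

By \eqref{Hecke up}, $\CA$ is the summand of $\Hup^V(\CT)$ of weight $\eta$, and
$\CB$ is the summand of $\Hup^V(\IC^\mu)$ of weight $\eta-\alpha$. Pushing out
and pulling back the extension $\Hup^V(\CP)$, we obtain a subquotient
$$0\to\CA\to\CX\to\CB\to0 .$$

\begin{lem}\label{residue}
This extension does not split.
\end{lem}

\begin{proof}
Suppose that it splits, and restrict to $\CU$. The map $\phi$ does not decrease
the defect, so over $\CU$ we have $\Hup^V(\CP)=\Hup^V(\CJ^\mu)$. The summands of
$\Hup^V(\CT)$ other than $\CA$ vanish there. Hence $\CB$ is a subobject of
$\Hup^V(\CJ^\mu)$ over $\CU$. By \eqref{gr up}, over $\CU$ we also have an exact
sequence
$$0\to\CJ^{\mu-\eta}\sh\eta\to\Hup^V(\CJ^\mu)\to\CB\to0 .$$
The composition factors of its first term are $\IC^{\mu-\eta}\sh\eta$ and $\CA$.
So this sequence splits.

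In the notation of the proof of \propref{filtration}, its first map is
$\phi_!$ applied to $j_!\IC_{Y_\eta}\to\IC_Y$, where $j:Y_\eta\to Y$ is the open
embedding. By Verdier duality, the map
\begin{equation}\label{surj}
\phi_*\IC_Y\to\phi_*j_*\IC_{Y_\eta}
\end{equation}
has a section over $\CU$.

Choose a smooth chart $Z\to\CU$ that meets $\phi(Y_{\eta-\alpha})$, and on which
the boundary is the zero set of a function $f$; see \ref{inputs}(a). Let $Y_Z$
and $Y_{\eta,Z}$ be the base changes to $Z$. The zero set of $f\circ\phi$ is
$Y_Z-Y_{\eta,Z}$. It is non-empty and nowhere dense, so it is a divisor. It
meets the smooth locus $Y_Z^{sm}$, because Schubert varieties are smooth in
codimension one.

Consider the Kummer class $d\log(f\circ\phi)\in H^1(Y_{\eta,Z})$. Since
\eqref{surj} has a section, the image of this class in $IH^1(Y_{\eta,Z})$
extends to $IH^1(Y_Z)$. Hence its restriction to $Y_{\eta,Z}\cap Y_Z^{sm}$
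extends to $H^1(Y_Z^{sm})$. But its residue along a component of the divisor is
the order of vanishing of $f\circ\phi$, which is positive. This is a
contradiction.
\end{proof}

\ssec{}
Let us identify $\CX$. The sheaves $\CA$ and $\CB$ are simple and non-zero on
$\CU$, so any extension of $\CB$ by $\CA$ is the intermediate extension of its
restriction to $\CU$. Thus $\Ext^1(\CB,\CA)$ embeds into the corresponding group
over $\CU$. By purity, the latter is $H^0(\Delta\times\Bun_B^{\mu'})=\BC$, and
it is spanned by the Gysin map $\BC_\Delta\to\BC_{X\times X}[2]$. Let $\CG$ be
the extension of $\BC_\Delta$ by $\BC_{X\times X}[1]$ defined by this map. By
\lemref{residue},
$$\CX\simeq m_*(\CG\boxtimes\IC^{\mu'}).$$

Now tensor with $\fqb^*\CS(E)\boxtimes E^\eta$ and take the direct image to
$\Bun_G\times X$. We find that $H^V(\CQ)$ has the subquotient
$\CL^{\mu'}\boxtimes M$, where
$M=(\on{pr}_2)_*(\CG\otimes(E^{-\alpha}\boxtimes E^\eta))$ is a local system on
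$X$. It is an extension
$$0\to H^1(X,E^{-\alpha})\otimes E^\eta\to M\to E^{\eta-\alpha}\to0,$$
whose class is the class of the diagonal in
$$H^2(X\times X,E^{-\alpha}\boxtimes E^\alpha)=H^1(X,E^{-\alpha})\otimes H^1(X,E^\alpha).$$
By Poincar\'e duality this tensor is non-degenerate. So for $\ell\neq0$ the
push-out $M_\ell$ of $M$ is a non-split extension of $E^{\eta-\alpha}$ by
$E^\eta$, and $\Gamma_u$ acts non-trivially on its fiber.

The sheaf $\CL^{\mu'}\boxtimes M_\ell$ is a subquotient of $H^V(\CQ_\ell)$, and
$\CL^{\mu'}\neq0$ by \propref{L}. Hence $\Gamma_u$ acts non-trivially on
$\sH^V\CQ_\ell$. This proves \propref{rank one}. \qed

\end{document}
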